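# An elementary proof of the Krause–Stevenson correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be an exact category with enough projectives. Krause and Stevenson showed that the thick subcategories of $\mathcal A$ containing the projectives correspond bijectively to the thick subcategories of $\mathsf D^b(\mathcal A)$ containing the projectives. We give a short proof from the basic properties of the derived category. It uses no idempotent completions, no theorem on splitting idempotents, and no unbounded complexes. It rests on one observation: if all terms but one of a bounded acyclic complex lie in a thick subcategory, then so does the remaining term.

## 1. Introduction

All subcategories are full, contain $0$, and are closed under isomorphisms. A subcategory $\mathcal C$ of an exact category is a *two-out-of-three subcategory* if, whenever two terms of a conflation (an admissible short exact sequence) lie in $\mathcal C$, so does the third. Such a subcategory is closed under extensions, so it is an exact category. A two-out-of-three subcategory, or a triangulated subcategory of a triangulated category, is *thick* if it is closed under direct summands.

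**Theorem.** *Let $\mathcal A$ be an exact category. Let $\mathcal P$ be a class of objects such that every $M\in\mathcal A$ admits a deflation (an admissible epimorphism) $P\to M$ with $P\in\mathcal P$.*

1. *For every two-out-of-three subcategory $\mathcal C$ of $\mathcal A$ containing $\mathcal P$, the functor $\mathsf D^b(\mathcal C)\to\mathsf D^b(\mathcal A)$ is fully faithful. Write $\mathcal D_{\mathcal C}$ for its essential image.*
2. *The maps $\mathcal D\mapsto\mathcal D\cap\mathcal A$ and $\mathcal C\mapsto\mathcal D_{\mathcal C}$ are mutually inverse bijections between the triangulated subcategories of $\mathsf D^b(\mathcal A)$ containing $\mathcal P$ and the two-out-of-three subcategories of $\mathcal A$ containing $\mathcal P$.*
3. *Under this bijection, $\mathcal D$ is thick if and only if $\mathcal D\cap\mathcal A$ is thick.*

Taking $\mathcal P$ to be the class of projectives gives the theorem of Krause and Stevenson [KS, Theorem 1] in full, including the description of the inverse map. The variant in [KS, Remark 3] is also a special case.

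### Previous work

Takahashi [Ta] obtained the bijection for thick subcategories over certain Gorenstein local rings by classifying both sides. Matsui [Ma] proved an analogue for dense subcategories, using Grothendieck groups and Thomason's classification theorem.

The only published proof of the general statement for thick subcategories that I know is the one in [KS]. Its first half comes from Beligiannis and Krause [BK, Appendix]. That proof is brief, but it depends on three substantial results:

- The idempotent completion of $\mathsf D^b(\mathcal A)$ is the bounded derived category of the idempotent completion of $\mathcal A$ (Balmer and Schlichting [BS]). This is used to reduce to idempotent complete $\mathcal A$. The reduction also requires comparing thick subcategories before and after completion.
- The bounded derived category of an idempotent complete exact category is idempotent complete [BS, Theorem 2.8]. As [BK] makes explicit, this is what shows that $\mathcal D_{\mathcal C}$ is closed under summands.
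- Verdier's full faithfulness result [Ve, Proposition III.2.4.1], which gives part (1).

It then uses a kernel and cokernel argument to compute $\mathcal D_{\mathcal C}\cap\mathcal A$, and an unbounded projective resolution to recover $\mathcal D$ from $\mathcal D\cap\mathcal A$.

### What is new

The proof below uses none of these three results. There are two simplifications.

First, we apply the two-out-of-three property to the *mapping cone* of a quasi-isomorphism. The resulting Lemma 2 gives both full faithfulness and the equality $\mathcal D_{\mathcal C}\cap\mathcal A=\mathcal C$.

Second, we establish the bijection before considering direct summands. Whether a complex belongs to $\mathcal D$ is decided by a single term of a bounded resolution, so closure under summands then follows in three lines. No idempotent ever has to be split. The extension to subcategories that are not thick is a by-product of this order of argument.

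The individual devices are familiar. The pullback construction in Lemma 1 and the refinement of fractions in Step 1 are standard. Propagating the two-out-of-three property along a complex appears in [BK]. Step 3 is the truncation argument of [KS]. For adding contractible complexes as in Lemma 3, compare [Po, Appendix A].

## 2. Conventions

All complexes are bounded, and we may assume $0\in\mathcal P$. A complex $E$ is *acyclic* if it is obtained by splicing conflations
$$K^i\rightarrowtail E^i\twoheadrightarrow K^{i+1}\qquad(i\in\mathbb Z).$$
A *disc* on an object $M$ is a complex $M\xrightarrow{1}M$ placed in two consecutive degrees. Discs are contractible.

The category $\mathsf D^b(\mathcal A)$ is the Verdier quotient of the homotopy category $\mathsf K^b(\mathcal A)$ by the acyclic complexes [N1]. A *quasi-isomorphism* is a chain map that becomes invertible in $\mathsf D^b(\mathcal A)$, or equivalently one whose cone becomes zero. We use the following basic facts.

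**(F1)** The functor $\mathcal A\to\mathsf D^b(\mathcal A)$ is fully faithful, and a termwise conflation of complexes gives an exact triangle. See [Ke, §11] and [Po, Appendix A].

**(F2)** As in any Verdier quotient [N2, §2.1]:

- Every morphism $X\to Y$ in $\mathsf D^b(\mathcal A)$ has the form $fs^{-1}$, where $s\colon X'\to X$ is a quasi-isomorphism and $f\colon X'\to Y$ is a chain map.
- A chain map $f$ becomes zero if and only if $fs$ is null-homotopic for some quasi-isomorphism $s$.
- A complex becomes zero if and only if it is a retract in $\mathsf K^b(\mathcal A)$ of an acyclic complex.

## 3. Two lemmas

**Lemma 1.** *Let $X$ be a complex with $X^i=0$ for $i<n$. There is a quasi-isomorphism $X'\to X$ with $X'^{\,i}\in\mathcal P$ for all $i\ne n$.*

*Proof.* Given $i$, choose a deflation $p\colon P\to X^i$ with $P\in\mathcal P$, and form the pullback $W=X^{i-1}\times_{X^i}P$. This gives a chain map
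$$
\begin{array}{ccccccccc}
\cdots\to & X^{i-2}&\xrightarrow{(d,0)}&W&\longrightarrow&P&\xrightarrow{\ dp\ }&X^{i+1}&\to\cdots\\
&\|&&\downarrow&&\downarrow&&\|&\\
\cdots\to & X^{i-2}&\longrightarrow&X^{i-1}&\longrightarrow&X^i&\longrightarrow&X^{i+1}&\to\cdots
\end{array}
$$
It is a termwise deflation whose kernel is a disc on $\operatorname{Ker}p$, so it is a quasi-isomorphism by (F1). Only degrees $i-1$ and $i$ have changed. Repeat this for decreasing $i$, from the top degree of $X$ down to $n+1$. ∎

**Lemma 2.** *Let $\mathcal C\supseteq\mathcal P$ be a two-out-of-three subcategory, and let $s\colon X\to Y$ be a quasi-isomorphism. Suppose that, among all the terms of $X$ and $Y$ together, at most one lies outside $\mathcal C$. Then all of them lie in $\mathcal C$, and $s$ is invertible in $\mathsf D^b(\mathcal C)$.*

*Proof.* Choose a finite direct sum $T$ of discs on objects of $\mathcal P$ such that $E=\operatorname{cone}(s)\oplus T$ is acyclic. If $\mathcal A$ is abelian, take $T=0$. For a general exact category, Lemma 3 below provides $T$.

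Let $K^i\rightarrowtail E^i\twoheadrightarrow K^{i+1}$ be the conflations making up $E$, and choose $n$ such that $E^i\in\mathcal C$ for $i\neq n$. We have $K^i=0$ for $|i|\gg0$. By the two-out-of-three property, ascending induction gives $K^i\in\mathcal C$ for $i\le n$, and descending induction gives $K^i\in\mathcal C$ for $i\ge n+1$. Hence $E^n\in\mathcal C$ as well, and $E$ is acyclic as a complex over $\mathcal C$.

In each sum $E^i=X^{i+1}\oplus Y^i\oplus T^i$, at least two summands lie in $\mathcal C$. The third does too, by the two-out-of-three property for split conflations. Finally, $\operatorname{cone}(s)\cong E\cong0$ in $\mathsf D^b(\mathcal C)$. ∎

## 4. Proof of the theorem

In Steps 1 and 2, $\mathcal C$ is a two-out-of-three subcategory containing $\mathcal P$.

**Step 1: full faithfulness.** Let $X$ be a complex over $\mathcal C$, and let $s\colon X'\to X$ be a quasi-isomorphism of complexes over $\mathcal A$. After precomposing with a quasi-isomorphism from Lemma 1, we may assume that $X'$ has at most one term outside $\mathcal C$. By Lemma 2, $X'$ is then a complex over $\mathcal C$, and $s$ is invertible in $\mathsf D^b(\mathcal C)$.

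Thus, for complexes over $\mathcal C$, the maps $s$ in (F2) can be chosen to be isomorphisms of $\mathsf D^b(\mathcal C)$. It follows that every morphism $fs^{-1}$ between such complexes comes from $\mathsf D^b(\mathcal C)$. It also follows that a chain map between them which vanishes in $\mathsf D^b(\mathcal A)$ vanishes in $\mathsf D^b(\mathcal C)$. This proves (1). In particular, $\mathcal D_{\mathcal C}$ is a triangulated subcategory containing $\mathcal C$.

**Step 2: $\mathcal D_{\mathcal C}\cap\mathcal A=\mathcal C$.** Suppose $M\in\mathcal A$ is isomorphic in $\mathsf D^b(\mathcal A)$ to a complex $X$ over $\mathcal C$. By Step 1, we can write an isomorphism $X\to M$ as $fs^{-1}$ with $f\colon X'\to M$ and $X'$ a complex over $\mathcal C$. Then $f$ is a quasi-isomorphism, and Lemma 2 gives $M\in\mathcal C$.

In Steps 3 and 4, $\mathcal D$ is a triangulated subcategory containing $\mathcal P$, and $\mathcal C=\mathcal D\cap\mathcal A$. By (F1), $\mathcal C$ is a two-out-of-three subcategory.

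**Step 3: $\mathcal D=\mathcal D_{\mathcal C}$.** Brutal truncation exhibits a complex $X$ as a finite iterated extension of the objects $X^i[-i]$. Therefore:
$$\text{if }X^i\in\mathcal C\text{ for all }i\neq n,\text{ then}\quad X\in\mathcal D\iff X^n\in\mathcal C.\tag{$*$}$$
This gives $\mathcal D_{\mathcal C}\subseteq\mathcal D$. Conversely, let $X\in\mathcal D$ and take $X'\to X$ as in Lemma 1. By $(*)$, $X'$ is a complex over $\mathcal C$, so $X\in\mathcal D_{\mathcal C}$. This completes the proof of (2).

**Step 4: direct summands.** If $\mathcal D$ is thick, then clearly so is $\mathcal C$. Suppose that $\mathcal C$ is thick and $X\oplus Y\in\mathcal D$. Apply Lemma 1 to $X$ and to $Y$ with the same $n$. Then $(*)$, applied to $X'\oplus Y'$, gives $X'^{\,n}\oplus Y'^{\,n}\in\mathcal C$. Hence $X'^{\,n}\in\mathcal C$, and $X\cong X'$ lies in $\mathcal D$ by $(*)$. This proves (3). ∎

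## 5. Adding discs

It remains to supply the complex $T$ used in Lemma 2. If $\mathcal A$ is weakly idempotent complete, one can take $T=0$ by [Bü, Proposition 10.14]. The following direct argument covers every exact category. It uses only the facts in §2.

**Lemma 3.** *Let $Z$ be a complex concentrated in degrees $a,\dots,b$, where $a<b$, and suppose $Z\cong0$ in $\mathsf D^b(\mathcal A)$. Then $Z$ becomes acyclic after adding finitely many discs on objects of $\mathcal P$, all lying in degrees less than $b$.*

*Proof.* We use induction on $b-a$. Let $d\colon Z^{b-1}\to Z^b$ be the last differential. If $b-a=1$, then $d$ is invertible in $\mathsf D^b(\mathcal A)$, hence in $\mathcal A$ by (F1), and $Z$ is acyclic. Now let $b-a\ge2$.

*Some deflation factors through $d$.* By (F2), the inclusion $\iota\colon Z^b[-b]\to Z$ factors up to homotopy through a chain map $u\colon Z^b[-b]\to E$ with $E$ acyclic. In the notation of §2, $u$ is a morphism $Z^b\to K^b$. Pull back the deflation $E^{b-1}\to K^b$ along $u$, and cover the pullback by a deflation from some $P\in\mathcal P$. We obtain a deflation $p\colon P\to Z^b$ such that $up$ lifts to $E^{b-1}$. So $up$ is null-homotopic, and hence so is $\iota p$. This says that $p=dv$ for some $v\colon P\to Z^{b-1}$.

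*We may assume that $d$ is a deflation.* The map $(d,1)\colon Z^{b-1}\oplus Z^b\to Z^b$ is isomorphic to the second projection. Therefore
$$(d,0)=(d,1)\begin{pmatrix}1&0\\0&p\end{pmatrix}\begin{pmatrix}1&-v\\0&1\end{pmatrix}\colon\ Z^{b-1}\oplus P\longrightarrow Z^b$$
is a composite of deflations. So adding a disc on $P$ in degrees $b-2$ and $b-1$ makes the last differential a deflation, and the complex stays in degrees $a,\dots,b$.

*Induction step.* Now $d$ has a kernel, and the subcomplex
$$Z'=(Z^a\to\cdots\to Z^{b-2}\to\operatorname{Ker}d)$$
has a disc on $Z^b$ as its quotient. By (F1), $Z'\cong0$ in $\mathsf D^b(\mathcal A)$. By induction, $Z'\oplus T$ is acyclic for some finite sum $T$ of discs on objects of $\mathcal P$, lying in degrees less than $b-1$. Splicing $Z'\oplus T$ with the conflation $\operatorname{Ker}d\rightarrowtail Z^{b-1}\twoheadrightarrow Z^b$ shows that $Z\oplus T$ is acyclic. ∎
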